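\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\br}[1]{\overline{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SYT}{SYT}

\title{Orthogonal projections and canonical bases of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Specht module $M_\lambda$ of the type $A$ Hecke algebra over $\QQ(u)$
inherits one basis from each of the Kazhdan--Lusztig bases $\{C_w\}$ and
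$\{C'_w\}$. Blasiak proved, by way of quantum Schur--Weyl duality, that the
transition matrix $S(\lambda)$ between them specializes to the identity at
$u=0$ and $u=\infty$. We give a short proof by linear algebra: up to scale,
$S(\lambda)$ is induced by left multiplication by $T_{w_0}$ followed by two
orthogonal projections. The proof applies to every cell of every finite
Coxeter group. The same projections give Blasiak's companion result on
projected canonical bases.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the Hecke algebra of the symmetric group $\Sym_r$ over $K=\QQ(u)$,
and let $M_\lambda$ be its irreducible module of shape $\lambda\vdash r$. This
module occurs as a cell module for each of the Kazhdan--Lusztig bases $\{C_w\}$
and $\{C'_w\}$. It therefore has an upper canonical basis $\{C_Q\}$ and a lower
canonical basis $\{C'_Q\}$, both indexed by the standard tableaux of shape
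$\lambda$. The transition matrix $S(\lambda)$ between them is determined up to
a scalar. Blasiak \cite[Theorem 7.8]{Bl} showed that, suitably scaled, it is
invariant under $u\mapsto u^{-1}$ and becomes the identity at $u=0$ and
$u=\infty$. We give a new proof of this result (Theorem \ref{t specht}).

The proof in \cite{Bl} first uses crystal lattices and quantum Schur--Weyl
duality to control the isotypic projections of $C_w$ and $C'_w$. It then
restricts cells along a chain of parabolic subgroups to obtain two seminormal
bases. Finally, it compares those bases by a first-order computation along a
connected graph of dual Knuth moves.

We replace these steps by two observations. First, $C_w$ and
$T_{w_0}C'_{w_0w}$ both reduce to the standard basis element $T_w$ at $u=0$.
Second, declare the $T_w$ orthonormal. Then orthogonal projection onto a right
ideal is a module map, and if the ideal is spanned by part of one of these two
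bases, the projection reduces to a coordinate projection at $u=0$. Composing
two projections gives a map from one cell module to the other that is the
identity at $u=0$.

This argument needs no formula for the action on a cell module, no positivity,
and no irreducibility. It thus proves the theorem for all finite Coxeter groups
(Theorem \ref{t cells}), an extension asked about in \cite[Remark 7.2]{Bl}. It
also yields the other result announced in the abstract of \cite{Bl}, on
projected canonical bases (Corollary \ref{c projected}).

Let us indicate the origin of the ingredients and the closest related work. The
inner product comes from the usual trace on $H$. The elements
$T_{w_0}C'_{w_0w}$ are classical: by the inversion formula
\cite[Theorem 3.1]{KL} they form the basis dual to $\{C_w\}$ (see
\cite[Chapter 5]{LChar}), although we will not need this. Near-orthonormality
is a familiar feature of canonical bases \cite[\S14.2]{LQG}, and its
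persistence under orthogonal projection is used by Ma \cite[Lemma 9.1]{Ma} in
the Hall algebra of a cyclic quiver.

The matrix $S(\lambda)$ can also be viewed as the Gram matrix of an invariant
form on $M_\lambda$. Geck \cite{GLead} relates the behavior of such matrices at
$u=0$ to balanced representations, and Geck and M\"uller \cite{GM} compute them
in exceptional types. From this point of view the theorem can be extracted from
the cellular form of Graham and Lehrer \cite{GL} and the structure of Lusztig's
asymptotic ring. That route rests on the properties of the $a$-function
\cite[Chapters 13--18]{LHecke}, \cite{GMurphy}, none of which are used in our
proof. For comparisons of canonical and seminormal bases at $u=1$, see
\cite{GW,HY}.

The plan is as follows. Section \ref{s prelim} fixes notation and states the
facts we quote. The two observations are proved in \S\ref{s proj}, and the
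theorem is deduced in \S\ref{s main}. Projected canonical bases, which play no
part in that deduction, are treated in \S\ref{s projected}.

\section{Preliminaries and notation}\label{s prelim}

This section collects what is needed to define $S(\lambda)$. Our conventions
agree with those of \cite{Bl}.

\subsection{General notation}
Let $K_0$ and $K_\infty$ be the local rings of functions in $K=\QQ(u)$ that are
regular at $u=0$ and at $u=\infty$, respectively. Set $\br{f}(u)=f(u^{-1})$,
and apply this operation to matrices entrywise. When we say that a matrix has a
certain value at $u=0$ (resp.\ $u=\infty$), this includes the assertion that
its entries lie in $K_0$ (resp.\ $K_\infty$). A square matrix that is the
identity at $u=0$ is invertible over $K_0$, since its determinant is a unit.

Modules are finite-dimensional right modules. Matrices act on column vectors,
and the matrix of an algebra element $h$ is that of the map $n\mapsto nh$. For
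a family of vectors $(b_i)_{i\in I}$ and $X\subseteq I$, we write $Kb_X$ for
the span of $\{b_i:i\in X\}$.

\subsection{Canonical bases and cells}
Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and longest
element $w_0$. Its Hecke algebra $H$ has $K$-basis $\{T_w\}_{w\in W}$, with
\[
T_xT_y=T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),\qquad
T_s^2=1+(u-u^{-1})T_s\ \text{ for } s\in S.
\]
The bar involution extends to a ring automorphism of $H$ with
$\br{T_w}=T_{w^{-1}}^{-1}$. By \cite[Theorem 1.1]{KL}, there are unique
bar-invariant elements
\begin{equation}\label{e KL}
C_w\in T_w+\sum_x u\ZZ[u]\,T_x,\qquad
C'_w\in T_w+\sum_x u^{-1}\ZZ[u^{-1}]\,T_x .
\end{equation}
They form the \emph{upper} and \emph{lower canonical bases} of $H$. The ring
automorphism that fixes each $T_x$ and sends $u$ to $-u^{-1}$ exchanges $C_w$
and $C'_w$.

Let $\le_R$ be the preorder generated by the relations $x\le_R w$ whenever
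$C_x$ occurs in $C_wh$ for some $h\in H$. By the automorphism just mentioned,
the lower basis defines the same preorder. Its equivalence classes are the
\emph{right cells}. Given a right cell $\Lambda$, choose $w\in\Lambda$ and put
$X=\{x:x\le_R w\}$ and $Y=X\setminus\Lambda$. The \emph{cell modules} of
$\Lambda$ are the quotients of right ideals
\begin{equation}\label{e cell modules}
M(\Lambda)=KC_X/KC_Y,\qquad M'(\Lambda)=KC'_X/KC'_Y,
\end{equation}
with bases given by the images of $C_x$ and $C'_x$, $x\in\Lambda$. The elements
$C'_s=T_s+u^{-1}$ generate $H$. They act on these bases by bar-invariant
matrices, because the products $C_xC'_s$ and $C'_xC'_s$ are bar-invariant.

If $\Lambda$ is a right cell, then so is $w_0\Lambda$ (\cite[\S3]{KL},
\cite[Corollary 11.7]{LHecke}). In type $A$ this is also clear from the
description that follows.

\subsection{Cells of the symmetric group}\label{ss type A}
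Let $W=\Sym_r$. Write $P(w)$ and $Q(w)$ for the Robinson--Schensted insertion
and recording tableaux of $w$, and $\sh(w)$ for their shape. With $t$ denoting
transposition and $\dagger$ the Sch\"utzenberger involution, we have
\cite[\S A3.9]{BB}
\begin{equation}\label{e RSK}
P(w_0w)=(P(w)^\dagger)^t,\qquad Q(w_0w)=Q(w)^t.
\end{equation}

The algebra $H$ is split semisimple, with irreducibles $M_\lambda$,
$\lambda\vdash r$. By \cite{KL} (see also \cite[Chapter 6]{BB}), the right
cells are the sets $\Lambda_P=\{w:P(w)=P\}$, and
\[
M(\Lambda_P)\cong M_\lambda\cong M'(\Lambda_{P^t})
\]
for every $P$ in the set $\SYT(\lambda)$ of standard tableaux of shape
$\lambda$. Denote the image of $C_w$ in $M(\Lambda_P)$ by $C_{Q(w)}$, and the
image of $C'_w$ in $M'(\Lambda_{P^t})$ by $C'_{Q(w)^t}$. With these labels, the
action of $H$ on each of the two bases is independent of $P$. We thus obtain
the upper and lower canonical bases of $M_\lambda$, each determined up to a
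common scalar by Schur's lemma. The matrix $S(\lambda)$ is defined, up to a
scalar, by
\[
C'_Q=\sum_{Q'\in\SYT(\lambda)}S(\lambda)_{Q'Q}\,C_{Q'}.
\]

\section{Orthogonal projections}\label{s proj}

Here we prove the two observations of the introduction, for an arbitrary finite
Coxeter group $W$.

Call a basis $(t_i)_{i\in I}$ of an $H$-module $N$ \emph{symmetric} if every
$T_s$, $s\in S$, acts on it by a symmetric matrix. The basis $(T_w)$ of $H$ is
symmetric, since $T_s$ acts on each pair $T_w,T_{ws}$ with $\ell(ws)>\ell(w)$
by
\[
\begin{pmatrix}0&1\\1&u-u^{-1}\end{pmatrix}.
\]
Given a symmetric basis, let $\LL$ be its $K_0$-span, and write $a\equiv b$ if
$a-b\in u\LL$. Any family $(b_i)_{i\in I}$ with $b_i\equiv t_i$ is a
$K_0$-basis of $\LL$. For $N=H$ we use the basis $(T_w)$ unless we say
otherwise.

\begin{lemma}\label{l projection}
Let $(t_i)_{i\in I}$ be a symmetric basis of $N$ and let $b_i\equiv t_i$ for
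all $i$. Suppose that $X\subseteq I$ and that $Kb_X$ is a submodule. Then there
is an $H$-linear projection $e$ of $N$ onto $Kb_X$ such that
$e(\LL)\subseteq\LL$ and
\[
e(t_i)\equiv t_i\ \text{ for }i\in X,\qquad
e(t_i)\equiv 0\ \text{ for }i\notin X.
\]
\end{lemma}

\begin{proof}
Use coordinates in the basis $(t_i)$, and let $B$ be the $I\times X$ matrix
with columns $b_i$, $i\in X$. At $u=0$ its columns are distinct unit vectors.
Hence $B^tB$ is the identity at $u=0$, and we may set
\begin{equation}\label{e projection}
e=B(B^tB)^{-1}B^t
\end{equation}
(so $e=0$ if $X$ is empty). This is a symmetric matrix over $K_0$, and it is a
projection onto $Kb_X$ because $eB=B$. At $u=0$ it equals $B(0)B(0)^t$, the
projection onto the coordinates in $X$.

Let $A$ be the matrix of $T_s$. The image of $e$ is stable under $A$, so
$Ae=eAe$. Transposing gives $eA=eAe$. Thus $e$ commutes with every $T_s$.
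\end{proof}

By \eqref{e KL} we have $C_w\equiv T_w$. The lower basis can be moved into the
same position.

\begin{lemma}\label{l D}
The elements $D_w:=T_{w_0}C'_{w_0w}$ satisfy $D_w\equiv T_w$.
\end{lemma}

\begin{proof}
Applying the bar involution to \eqref{e KL} gives
\begin{equation}\label{e bar KL}
C'_v\in\br{T_v}+\sum_x u\ZZ[u]\,\br{T_x}.
\end{equation}
Lengths add in the factorization $w_0=(w_0x)x^{-1}$, so
$T_{w_0}\br{T_x}=T_{w_0x}$. Now take $v=w_0w$ and multiply \eqref{e bar KL} on
the left by $T_{w_0}$.
\end{proof}

\section{Consequences for cell modules}\label{s main}

We can now compare the upper and lower cell modules, first for any finite $W$
and then in the notation of type $A$.

\begin{theorem}\label{t cells}
Let $\Lambda$ be a right cell of a finite Coxeter group. There is an
isomorphism $M'(w_0\Lambda)\to M(\Lambda)$ whose matrix, in the bases
$(C'_{w_0w})_{w\in\Lambda}$ and $(C_w)_{w\in\Lambda}$, has bar-invariant
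entries in $K_0\cap K_\infty$ and is the identity at $u=0$ and $u=\infty$.
\end{theorem}

\begin{proof}
Write $M(\Lambda)=KC_X/KC_Y$ as in \eqref{e cell modules}. Left multiplication
by $T_{w_0}$ is an automorphism of the right module $H$ taking $C'_{w_0w}$ to
$D_w$. It therefore identifies $M'(w_0\Lambda)$ with a quotient of right ideals
$KD_{X'}/KD_{Y'}$, where $X'\setminus Y'=\Lambda$.

By Lemmas \ref{l projection} and \ref{l D}, we have projections $e$ onto $KC_X$
and $f$ onto $KD_{Y'}$. The module map $e(1-f)$ kills $KD_{Y'}$ and takes
values in $KC_X$, so it induces a homomorphism
\[
KD_{X'}/KD_{Y'}\longrightarrow KC_X/KC_Y.
\]
Let $F$ be its matrix. If $w\in\Lambda$, then $w\notin Y'$ and $w\in X$, whence
\[
e(1-f)(D_w)\equiv e(1-f)(T_w)\equiv e(T_w)\equiv T_w\equiv C_w.
\]
Since $(C_x)_{x\in W}$ is a $K_0$-basis of $\LL$, this says that $F$ is the
identity at $u=0$.

It remains to symmetrize. For $m$ large, $G=F/(1+u^m)$ is the identity at $u=0$
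and zero at $u=\infty$. The generators $C'_s$ act on both cell modules by
bar-invariant matrices, so $\br{G}$, like $G$, is the matrix of a homomorphism.
The sum $G+\br{G}$ is bar-invariant and is the identity at $u=0$ and
$u=\infty$. In particular it is invertible.
\end{proof}

\begin{theorem}[{Blasiak \cite[Theorem 7.8]{Bl}}]\label{t specht}
For every $\lambda\vdash r$, the matrix $S(\lambda)$ can be scaled so that it
has bar-invariant entries in $K_0\cap K_\infty$ and is the identity at $u=0$
and $u=\infty$. Scaling any one diagonal entry to $1$ achieves this.
\end{theorem}

\begin{proof}
Apply Theorem \ref{t cells} to $\Lambda_P$ with $P\in\SYT(\lambda)$. By
\eqref{e RSK}, for $w\in\Lambda_P$ the elements $C_w$ and $C'_{w_0w}$ represent
$C_{Q(w)}$ and $C'_{Q(w)}$. So the matrix obtained is $S(\lambda)$. Dividing it
by one of its diagonal entries preserves the stated properties.
\end{proof}

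\begin{example}
Let $W=\Sym_3$, with simple reflections $s,t$, and let $\Lambda=\{s,st\}$, a
cell of shape $(2,1)$. Put $[2]=u+u^{-1}$. Here $KC_X=C_sH$, and $e$ is left
multiplication by $-C_s/[2]$. The image of $f$ is $KC'_{w_0}$, so $ef=0$. We
find
\begin{align*}
D_s&=T_s+uT_{st}+uT_{ts}+u^2T_{sts}, & e(D_s)&=C_s+\tfrac1{[2]}C_{st},\\
D_{st}&=T_{st}+uT_{sts}, & e(D_{st})&=\tfrac1{[2]}C_s+C_{st}+\tfrac1{[2]}C_{sts}.
\end{align*}
Reducing modulo $C_{sts}$ gives
\[
S((2,1))=\begin{pmatrix}1&1/[2]\\1/[2]&1\end{pmatrix}.
\]
\end{example}

\begin{remark}
Theorem \ref{t cells} also holds for the Hecke algebras of \cite{LHecke}
attached to a positive weight function $L$ on $W$. The only change in the proof
is that $u^{L(s)}$ replaces $u$ in the formulas for $T_s^2$ and $C'_s$ and in
the matrix of $T_s$.
\end{remark}

\section{Projected canonical bases}\label{s projected}

We finish by showing that the isotypic projections studied in \cite{Bl} are
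computed by the same formula \eqref{e projection}.

\begin{proposition}\label{p projected}
Let $N$, $(t_i)$ and $(b_i)$ be as in Lemma \ref{l projection}, and let
$(\cdot,\cdot)$ be the bilinear form for which $(t_i)$ is orthonormal. Suppose
that $Kb_Y\subseteq Kb_X$ are submodules, and that $p\in H$ acts as $0$ on
$Kb_Y$ and as $1$ on $Kb_X/Kb_Y$. Then for $i\in X\setminus Y$,
\[
b_ip=b_i+\sum_{j\in Y}m_{ji}b_j,\qquad\text{where}\quad
m_{ji}\in-(b_j,b_i)+u^2K_0\subseteq uK_0.
\]
\end{proposition}

\begin{proof}
Let $e=B(B^tB)^{-1}B^t$ be the projection onto $Kb_Y$. Since $b_i-b_ip$ lies in
$Kb_Y$,
\[
b_i-b_ip=e(b_i-b_ip)=e(b_i)-e(b_i)p=e(b_i).
\]
Thus the column $(m_{ji})_{j\in Y}$ is $-(B^tB)^{-1}B^tb_i$. The entries
$(b_j,b_i)$ of $B^tb_i$ lie in $uK_0$, and $(B^tB)^{-1}$ is the identity at
$u=0$.
\end{proof}

Now let $W=\Sym_r$, and let $p_\lambda$ be the central idempotent belonging to
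$M_\lambda$. For $w$ of shape $\lambda$, the \emph{projected canonical basis}
elements are $\tilde C_w=C_wp_\lambda$ and $\tilde C'_w=C'_wp_{\lambda'}$,
where $\lambda'$ is the conjugate partition. Write $C'_w=\sum_xP'_{x,w}T_x$,
and let $\mu(x,w)$ be the coefficient of $u^{-1}$ in $P'_{x,w}+P'_{w,x}$.

To express triangularity in terms of the strict dominance order $\lhd$, we
quote one more standard fact (see \cite{GMurphy}, or
\cite[Theorem 3.11]{Py}):
\begin{equation}\label{e dominance}
\text{if $x\le_R w$ and $P(x)\ne P(w)$, then $\sh(x)\lhd\sh(w)$.}
\end{equation}

\begin{corollary}[{cf.\ \cite[Corollary 7.1]{Bl}}]\label{c projected}
We have
\[
\tilde C_w=C_w+\sum_{\sh(x)\lhd\sh(w)}\tilde T_{xw}C_x,\qquad
\tilde C'_w=C'_w+\sum_{\sh(x)\lhd\sh(w)}\tilde T'_{xw}C'_x.
\]
The coefficients in these sums are bar-invariant and vanish at $u=0$ and
$u=\infty$. Moreover,
$\tilde T_{xw}\in\mu(x,w)u+u^2K_0$ and $\tilde T'_{xw}\in-\mu(x,w)u+u^2K_0$.
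\end{corollary}

\begin{proof}
Let $\lambda=\sh(w)$, $X=\{x:\sh(x)\unlhd\lambda\}$ and
$Y=\{x:\sh(x)\lhd\lambda\}$. By \eqref{e dominance}, $KC_X$ and $KC_Y$ are
right ideals. By \S\ref{ss type A}, every composition factor of $KC_X/KC_Y$ is
$M_\lambda$, and no composition factor of $KC_Y$ is. So Proposition
\ref{p projected} applies with $t_x=T_x$, $b_x=C_x$ and $p=p_\lambda$.

It applies in the same way with $t_x=\br{T_x}$, $b_x=C'_x$ and
$p=p_{\lambda'}$. Indeed, this basis $(t_x)$ is symmetric because
$T_{w_0}\br{T_x}=T_{w_0x}$, and $b_x\equiv t_x$ by \eqref{e bar KL}. The
coordinates of $b_w$ are $P'_{x,w}(-u^{-1})$ in the first case and
$P'_{x,w}(u^{-1})$ in the second. For $x\neq w$, the coefficient of $u$ in
$(b_x,b_w)$ is therefore $-\mu(x,w)$ and $\mu(x,w)$, respectively. This proves
the expansions and the assertions at $u=0$.

The generators $C'_s$ are bar-invariant and act on each cell module by
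bar-invariant matrices. Hence the matrix of $\br{h}$ there is the bar of the
matrix of $h$. Each $p_\nu$ acts on each irreducible as $0$ or $1$, so
$\br{p_\nu}=p_\nu$. Thus the coefficients are bar-invariant, and they vanish at
$u=\infty$ as well.
\end{proof}

\begin{remark}
In \cite{Bl} the coefficients of $u$ are given for the pairs with
$P(x)\ne P(w)$ such that $x$ has a right descent that $w$ lacks. For such a
pair, $\mu(x,w)\neq0$ implies $x\le_R w$ \cite{KL}. By \eqref{e dominance},
either $\sh(x)\lhd\sh(w)$, or $\mu(x,w)$ and the matrix entries in question are
all zero. So Corollary \ref{c projected} covers these pairs.
\end{remark}

\begin{remark}
The fact \eqref{e dominance} only serves to describe the range of summation.
For any finite $W$, let $X$ and $Y$ consist of the elements weakly and strictly
below $w$ in the two-sided cell preorder. Then $KC_X$ and $KC_Y$ are bar-stable
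two-sided ideals of the semisimple algebra $H$. The difference $p$ of their
identity elements is the central idempotent of the two-sided cell of $w$. It is
bar-invariant and satisfies the hypothesis of Proposition \ref{p projected}.
Hence $C_wp-C_w$ is a combination of the $C_y$, $y\in Y$, with bar-invariant
coefficients vanishing at $u=0$ and $u=\infty$. The same holds for the lower
basis.
\end{remark}

\end{document}
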